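\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The reversal surface of Stokes flow in the half-space]{The reversal surface of the Stokes flow with localized boundary data in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

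\begin{abstract}
We consider the Stokes flow in the half-space produced from rest by a nonnegative localized inflow \(\psi(x')\phi(t)\) that stops at \(t=1\).
For \(\phi(t)=(1-t)^a\) near \(t=1\), Chang, Kang and Min showed that far from the source the velocity components change sign, and they located the zeros up to constant factors.
We prove that, for a general time profile and \(t>1\), the outward tangential velocity has exactly one zero on each vertical line, provided that \(t\) plus the squared distance to the source exceeds a dimensional constant.
These zeros form a real-analytic surface, whose asymptotics we determine with exact constants. Without the proviso there can be three sign changes.
For profiles that are monotone near \(t=1\), we show at every wall point outside the convex hull of the source that separation occurs at \(t=1\) if and only if \(\int_0^1\phi(s)(1-s)^{-1/2}ds=\infty\).
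We also treat the flow before \(t=1\) and the normal velocity.
The proofs rest on a monotonicity property of the Poisson kernel of the Stokes system.
\end{abstract}
\maketitle

\section{Introduction}

When a viscous flow along a wall is slowed down, the fluid next to the wall may start to move backward.
The surface on which the tangential velocity vanishes then divides the reverse flow from the outer stream.
The aim of this paper is to determine this surface for the Stokes flow driven by a localized inflow.

Let \(n\geq2\) and \(\R^n_+=\R^{n-1}\times(0,\infty)\). We study
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
&\pa_tw-\Delta w+\nabla p=0,\quad \nabla\cdot w=0&&\text{in }\R^n_+\times(0,\infty),\\
&w(x',0,t)=\psi(x')\phi(t)\mathbf e_n&&\text{on }\R^{n-1}\times(0,\infty),\\
&w(x,0)=0&&\text{in }\R^n_+ .
\end{aligned}
\right.
\end{equation}
Throughout, \(w\) is the solution given by the Golovkin--Solonnikov formula \cite{So,KLLT}, and
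\begin{equation}\label{data}
0\leq\psi\in C_c^\infty(\R^{n-1}),\quad\psi\not\equiv0,\qquad
0\leq\phi\in C([0,1))\cap L^1(0,1),\quad\phi(0)=0,\quad 0\in\supp\phi .
\end{equation}
We put \(\phi=0\) outside \([0,1)\).
The condition \(0\in\supp\phi\) is a normalization, obtained by a time shift and a parabolic rescaling.
In outline, we prove the following.
\begin{enumerate}
\item For profiles monotone near \(t=1\), a single integral of \(\phi\) decides whether the flow separates at \(t=1\). The criterion holds at every wall point outside the convex hull of \(\supp\psi\).
\item For \(t>1\), outside a bounded set of \((x',t)\), the outward tangential velocity changes sign exactly once. The height at which it does so is analytic and has explicit asymptotics.
\item For unimodal \(\phi\), reverse flow is present on a vertical line if and only if the wall shear stress at its foot is negative.
\item Far from the source, the normal velocity also changes sign exactly once after \(t=1\), and already shortly before if the inflow decreases to zero.
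\end{enumerate}

\medskip
\noindent{\bf Reverse flow in boundary-layer theory.}
For the stationary Prandtl equations, separation under an adverse pressure gradient was proved by Dalibard and Masmoudi \cite{DM}.
Solutions with a reversed region were constructed by Iyer and Masmoudi \cite{IM}, for whom the zero set of the tangential velocity is a free boundary.
The surface studied here is the analogue of that set for \eqref{stokes}.

\medskip
\noindent{\bf Earlier work on the Stokes system.}
Smith \cite{Sm} discussed separated regions in explicit two-dimensional unsteady Stokes flows.
Kang \cite{Kang} used localized normal data to produce unbounded gradients on the no-slip part of the wall.

Our starting point is the paper of Chang, Kang and Min \cite{CKM}.
They take \(\phi(s)=(1-s)^a\) on \((\frac12,1)\), with \(-1<a\leq1\), and work in the region \(|x'|>c_*(1+\sqrt t)\), where \(c_*\) depends on the data.
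There they prove that separation occurs at \(t=1\) exactly when \(a\leq-\frac12\).
They also show that the velocity components have zeros, and that all zeros lie between two constant multiples of an explicit height.
The number of zeros and their regularity are left undetermined, as is the case \(a=0\), \(t<1\).

Two later papers treat regular profiles.
Chang and Kang \cite{CK} relate separation at distant points to the sign of the half-derivative of \(\phi\), and obtain similar behavior for small Navier--Stokes flows.
Kang and Min \cite{KM} prove, among other things, that for log-concave \(\phi\) and \(\supp\psi\) in the unit ball, the shear stress \(\pa_{x_n}w_i(x',0,\cdot)\) changes sign at a unique time whenever \(|x_i|>1\).
These two papers study derivatives of \(w\) and \(p\) on the wall. The present paper concerns the zero set of \(w\) inside the fluid.

\medskip
\noindent{\bf The method.}
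Two-sided bounds with different constants cannot count zeros, so we use monotonicity instead.
Let \(h_\tau(y)\) be the Poisson kernel of the heat equation on the half-line.
As in \cite{CKM}, the outward velocity for \(t>1\) is a difference \(W^L-W^B\) of two positive terms.
The term \(W^B\) is a mixture of the kernels \(h_\tau\) with \(\tau\leq t\), so \(W^B/h_t\) decreases with the height.
Division by such a kernel is the classical device behind the rule of signs for Laplace transforms; see \cite{Ka}.
The new point is that \(W^L/h_t\) increases with the height (Lemma \ref{key}).
We derive this from a formula for the half-line convolution of two kernels \(h_\tau\) and \(h_\si\) (Lemma \ref{conv}).

\subsection{Main results}
Let \(x'\in\R^{n-1}\) and let \(e\in\R^{n-1}\) be a unit vector. We call \((x',e)\) an \emph{outward pair} if
\[
e\cdot(x'-z')>0\qquad\text{for all }z'\in\supp\psi ,
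\]
and we write \(w_e=\sum_{i<n}e_iw_i\).
Every \(x'\) outside the convex hull of \(\supp\psi\) belongs to an outward pair, and all the pairs \((x',\mathbf e_i)\) considered in the theorems of \cite{CKM} are outward.
The following notion is that of \cite{CKM}, stated for a general direction.

\begin{definition}\label{defsep}
The point \((x',0,t_*)\) is a {\bf separation point} of \(w_e\) if the following holds for one of the two functions \(f(y,t)=\pm w_e(x',y,t)\).
There are \(\de,\de_1,\de_2>0\) and nondecreasing functions \(\beta_1\leq\beta_2\) from \((t_*,t_*+\de_2)\) to \((0,\de)\), with \(\beta_2(t)\to0\) as \(t\downarrow t_*\), such that
\begin{itemize}
\item[(i)] for each \(t\in(t_*-\de_1,t_*)\), we have \(f(y,t)>0\) for all sufficiently small \(y>0\);
\item[(ii)] for each \(t\in(t_*,t_*+\de_2)\), we have \(f(\cdot,t)<0\) on \((0,\beta_1(t))\) and \(f(\cdot,t)>0\) on \((\beta_2(t),\de)\).
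\end{itemize}
\end{definition}

\begin{definition}
A function \(f\in C^1(0,\infty)\) {\bf reverses once}, at the height \(Z>0\), if \(f<0\) on \((0,Z)\), \(f>0\) on \((Z,\infty)\) and \(f'(Z)>0\).
\end{definition}

For an outward pair we define two lengths \(d\) and \(\ell\) by
\[
d:=\dist(x',\supp\psi),\qquad
\ell^2:=\frac{\int e\cdot(x'-z')\,|x'-z'|^{-n}\psi(z')\,dz'}{n\int e\cdot(x'-z')\,|x'-z'|^{-n-2}\psi(z')\,dz'} .
\]
Thus \(d\leq\sqrt n\,\ell\leq d+\diam\supp\psi\). We also set
\[
J(t):=\int_0^t\frac{\phi(s)}{\sqrt{t-s}}\,ds,\qquad
X:=\frac{\ell^2}{t^{3/2}J(t)},\qquad
Q(y,t):=\int_0^t\phi(s)\Bigl(\frac{t}{t-s}\Bigr)^{\frac32}e^{-\frac{y^2}{4(t-s)}}\,ds .
\]
Note that \(0<J(t)<\infty\) for \(t\neq1\).
We write \(A\sim B\) if \(A/B\to1\), and \(A\approx B\) if \(A/B\) lies between two positive constants.
Limits are taken with \(\psi\) and \(\phi\) fixed, and \(\Gamma\) is Euler's function.

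The first theorem characterizes separation at the switch-off time.

\begin{theorem}[\bf Separation at \(t=1\)]\label{thmsep}
Let \((x',e)\) be any outward pair.
\begin{itemize}
\item[(i)] If \(J(1)=\infty\), then for all \(t>1\) close to \(1\) the function \(w_e(x',\cdot,t)\) reverses once, at a height \(Z\).
As \(t\downarrow1\), we have \(Z\to0\) and \(XQ(Z,t)\to2\).
If \(\phi(s)=(1-s)^a\) near \(s=1\), then
\begin{equation}\label{rate}
Z\sim\begin{cases}
2\Bigl(\dfrac{\sqrt\pi\,|2a+1|}{4\,\Gamma(a+1)}\,\ell^2\,(t-1)^{-a-\frac12}\Bigr)^{\frac1{1-2a}},&-1<a<-\frac12,\\[3mm]
\sqrt2\,\ell\,|\ln(t-1)|^{-\frac12},&a=-\frac12 .
\end{cases}
\end{equation}
\item[(ii)] If \(J(1)<\infty\), there is \(\de>0\) such that \(w_e(x',x_n,t)<0\) for \(0<x_n<\de\) and \(1<t<2\).
\item[(iii)] If \(\phi\) is monotone on some interval \((s_1,1)\), then \((x',0,1)\) is a separation point of \(w_e\) if and only if \(J(1)=\infty\).
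\end{itemize}
\end{theorem}

The second theorem describes the zero set after the switch-off.

\begin{theorem}[\bf The reversal surface]\label{thmafter}
There is \(\Lambda\geq1\), depending only on \(n\), such that the following holds for outward pairs \((x',e)\) and \(t>1\).
\begin{itemize}
\item[(i)] The function \(w_e(x',\cdot,t)\) is negative at small heights and positive at large heights.
If \(d^2+t>\Lambda\), it reverses once, at a height \(Z\) that is a real-analytic function of \((x',t)\).
\item[(ii)] As \(t/d^2\to0\), we have \(XQ(Z,t)\to2\). In this limit,
\begin{align}
Z&\sim2\,(t\ln X)^{\frac12}&&\text{if }X\to\infty,\label{Xlarge}\\
Z&\sim2\,\bigl(\tfrac12\Gamma(\tfrac12-a)X\bigr)^{\frac1{1-2a}}&&\text{if \(X\to0\) and \(\phi(s)=(1-s)^a\) near \(1\), \(-1<a\leq-\tfrac12\)}.\label{Xsmall}
\end{align}
\item[(iii)] There is a continuous function \(\Theta:[0,\infty)\to(0,\infty)\), depending only on \(n\), such that \(Z\sim\Theta(\rho)\sqrt t\) as \(t\to\infty\) and \(|x'|/\sqrt t\to\rho\).
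\item[(iv)] The condition \(d^2+t>\Lambda\) cannot be omitted. There are smooth data, an outward pair and a time \(t>1\) for which \(w_e(x',\cdot,t)\) changes sign at least three times.
\end{itemize}
\end{theorem}

The third theorem concerns the times at which the inflow still acts.
We call \(\phi\) \emph{unimodal} if it is first nondecreasing and then nonincreasing on \([0,1)\).
We call it \emph{fading} if it is nonincreasing on some interval \([s_1,1)\) and \(\phi(s)\to0\) as \(s\uparrow1\).

\begin{theorem}[\bf Before the switch-off]\label{thmbefore}
Let \((x',e)\) be an outward pair and \(0<t<1\).
\begin{itemize}
\item[(i)] If \(\phi(t)=\max_{[0,t]}\phi\), then \(w_e(x',x_n,t)>0\) for all \(x_n>0\).
\item[(ii)] Let \(\phi\) be unimodal and locally Lipschitz on \([0,1)\), and let \(S(t):=\pa_{x_n}w_e(x',0,t)\).
If \(S(t)\geq0\), then \(w_e(x',x_n,t)>0\) for all \(x_n>0\).
If \(S(t)<0\) and \(d^2\geq\Lambda\), then \(w_e(x',\cdot,t)\) reverses once.
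\item[(iii)] In the setting of (ii), suppose that \(S\geq0\) just before a time \(t_*\in(0,1)\) and \(S<0\) just after it. Then \((x',0,t_*)\) is a separation point of \(w_e\).
Such a time exists if \(\phi\) is also fading, positive and log-concave on \((0,1)\).
\item[(iv)] Let \(\phi\) be fading. There is \(t_0<1\), depending only on \(n\) and \(\phi\), such that \(w_e(x',\cdot,t)\) reverses once if \(t_0<t\leq1\) and \(d^2\geq\Lambda\). The height satisfies
\[
Z\sim2\Bigl(\ln\frac1{\phi(t)+\ell^{-2}}\Bigr)^{\frac12}\qquad\text{as }t\uparrow1\text{ and }d\to\infty .
\]
\end{itemize}
\end{theorem}

The last theorem treats the normal component.

\begin{theorem}[\bf Normal component]\label{thmnormal}
There are \(c_*>0\) and \(t_0<1\), depending on \(n\) and the data, such that the following holds.
\begin{itemize}
\item[(i)] If \(t>1\) and \(|x'|>c_*\sqrt t\), then \(w_n(x',\cdot,t)\) reverses once, at a height \(Z_n\) that is real-analytic in \((x',t)\).
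As \(t/|x'|^2\to0\), we have \(Z_n\sim|x'|/\sqrt{n-1}\).
\item[(ii)] If \(\phi\) is fading, \(t_0<t\leq1\) and \(|x'|>c_*\), then \(w_n(x',\cdot,t)\) reverses once.
As \(t\uparrow1\) and \(|x'|\to\infty\), the height satisfies \(Z_n\sim y_0\), where \(y_0\approx\min\{|x'|,1/\phi(t)\}\) is the positive root of
\begin{equation}\label{y0}
\frac{|x'|^2-(n-1)y_0^2}{|x'|^2+y_0^2}=\frac{\sqrt\pi\,\phi(t)}{J(t)}\,y_0 .
\end{equation}
\item[(iii)] If \(0<t<1\), \(\phi(t)=\max_{[0,t]}\phi\) and \(|x'|>c_*\), then \(w_n(x',x_n,t)>0\) for all \(x_n>0\).
\end{itemize}
\end{theorem}

Table \ref{tab} compares these asymptotics with the earlier bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
regime&all zeros, by \cite{CKM}&the unique zero\\ \hline
\(w_e\), \(t>1\) fixed&\(\approx(\ln|x'|)^{1/2}\)&\(\sim(8t\ln|x'|)^{1/2}\)\\
\(w_e\), \(a>0\), \(t\uparrow1\)&\(\approx\min\{\ln|x'|,|\ln(1-t)|\}^{1/2}\)&\(\sim2\min\{2\ln|x'|,a|\ln(1-t)|\}^{1/2}\)\\
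\(w_n\), \(t>1\) fixed&\(\approx|x'|\)&\(\sim|x'|/\sqrt{n-1}\)\\
\(w_n\), \(a>0\), \(t\uparrow1\), \(\phi(t)|x'|\to\infty\)&between \(1\) and \(C|x'|\)&\(\sim\pi^{-1/2}J(1)(1-t)^{-a}\)
\end{tabular}
\medskip
\caption{Reversal heights as \(|x'|\to\infty\), for \(\phi(s)=(1-s)^a\) near \(s=1\).}\label{tab}
\end{table}

\begin{remark}[Comparison with \cite{CKM,CK,KM}]
\begin{itemize}
\item[(i)] For \(-1<a<0\), every \(t<1\) close to \(1\) satisfies \(\phi(t)=\max_{[0,t]}\phi\).
The extra hypothesis on \(\phi\) under which \cite{CKM} prove \(w_n>0\) is therefore not needed near \(t=1\).
\item[(ii)] For \(a=0\) both behaviors occur shortly before \(t=1\).
If \(\phi\leq1\), there is no reversal, by Theorem \ref{thmbefore}(i).
If \(\phi\) is smooth on \([0,1)\) and \(\int(\phi-1)_+\) is large, then \(S(t)<0\) by \eqref{shear} below.
\item[(iii)] The authors of \cite{CKM} expect that, for \(0<a\leq1\), a suitable choice of \(\phi\) on \((0,\frac12)\) gives a separation point at some \(t_*<1\).
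This is known for the weaker notions of separation in \cite{CK,KM}, under the hypotheses of those papers.
Theorem \ref{thmbefore}(iii) proves it in the sense of Definition \ref{defsep}.
It suffices to take \(\phi(s)=\chi(s)(1-s)^a\), with \(\chi\) smooth and concave, \(\chi(0)=0\) and \(\chi=1\) on \([\frac12,1]\).
The single sign change of \(S\) for log-concave profiles is due to \cite{KM}; what we add is the sign of the velocity above the wall.
\item[(iv)] Unlike Theorem \ref{thmafter}(i), Theorem \ref{thmnormal}(i) needs a far-field condition.
If \(2(n-1)(t-1)\geq|x'-z'|^2\) on \(\supp\psi\), then \eqref{wn} and \eqref{Eq} below give \(w_n>0\) at all heights.
This agrees with the second separation time of \(w_n\) found in \cite{KM}.
\end{itemize}
\end{remark}

Section \ref{prelim} contains the representation formula and the kernel estimates.
Section \ref{after} deals with \(t>1\) and proves Theorem \ref{thmafter}.
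Section \ref{before} deals with \(t\leq1\) and proves Theorems \ref{thmbefore}, \ref{thmsep} and \ref{thmnormal}.
Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{prelim}

From now on we write \(y=x_n\) and omit \(x'\) from the arguments.
The positive constants \(c\) and \(C\) may change at each occurrence.
Let \((f*g)(y)=\int_0^yf(z)g(y-z)\,dz\), and put
\[
G_\tau(y):=\frac{e^{-y^2/4\tau}}{\sqrt{\pi\tau}},\qquad h_\tau(y):=-G_\tau'(y)=\frac{y\,e^{-y^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}} .
\]
For \(y>0\) and \(k\geq0\) we have
\begin{equation}\label{hid}
\int_0^\infty h_\tau(y)e^{-\tau k^2}d\tau=e^{-ky},\qquad
\int_0^yh_\tau=\frac{1-e^{-y^2/4\tau}}{\sqrt{\pi\tau}},\qquad
\frac{h_\tau(y)}{h_\theta(y)}=\Bigl(\frac\theta\tau\Bigr)^{\frac32}e^{\frac{y^2}4(\frac1\theta-\frac1\tau)} .
\end{equation}
The first identity is the subordination formula \cite[Chapter III]{St}.
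By the last one, \(h_\tau/h_\theta\) decreases in \(y\) if \(\tau<\theta\) and increases if \(\tau>\theta\).

Let \(N\) be the Newtonian kernel, with \(\Delta N=\de_0\). Let \(\star\) and \(e^{\tau\Delta'}\) denote convolution and the heat semigroup in \(\R^{n-1}\). Define
\begin{gather*}
U(y,\tau):=2e^{\tau\Delta'}\bigl(\pa_eN(\cdot,y)\star\psi\bigr)(x'),\qquad V:=-\pa_yU,\\
P(y,\tau):=2e^{\tau\Delta'}\bigl(\pa_yN(\cdot,y)\star\psi\bigr)(x'),\qquad E:=\pa_yP .
\end{gather*}
The Fourier transforms of \(P\) and \(U\) in \(x'\) are \(e^{-y|\xi|-\tau|\xi|^2}\hat\psi\) and \(-i\frac{e\cdot\xi}{|\xi|}e^{-y|\xi|-\tau|\xi|^2}\hat\psi\).
Hence \(P\) and \(U\) are smooth for \(y,\tau\geq0\), and \(\pa_\tau U=-\pa_y^2U\).
They extend holomorphically to \((x',y)\in\mathbb C^n\), \(\operatorname{Re}\tau>0\).

The normal derivative of the \(n\)-dimensional heat kernel is \(-\frac12h_\tau(y)\) times the tangential heat kernel.
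The solution formula of \cite{So}, as decomposed in \cite[Section 2]{CKM}, therefore reads
\begin{align}
w_e(y,t)&=\phi(t)U(y,0)-W^B(y,t)+W^L(y,t),\label{we}\\
w_n(y,t)&=\phi(t)P(y,0)-\int_0^t\phi(t-\tau)\,\bigl(h_\tau*E(\cdot,\tau)\bigr)(y)\,d\tau,\label{wn}
\end{align}
where \(L(\cdot,\tau):=h_\tau*V(\cdot,\tau)\) and
\[
W^B(y,t):=\int_0^t\phi(t-\tau)h_\tau(y)U(0,\tau)\,d\tau,\qquad W^L(y,t):=\int_0^t\phi(t-\tau)L(y,\tau)\,d\tau .
\]
The three terms of \eqref{we} are the terms \(w^N\), \(w^B\), \(w^L\) of \cite{CKM}.
The kernels and their first \(y\)-derivatives are \(O(\tau^{-1/2})\), locally uniformly in \(y>0\). We may thus differentiate in \(y\) under the integrals whenever \(J(t)<\infty\).
For \(t>1\) only \(\tau\geq t-1\) occurs. Changing to the variable \(s=t-\tau\) and using the holomorphic extensions, we see that \(w\) is real-analytic in \((x,t)\) there.

The first identity in \eqref{hid} gives \(U(y,0)=\int_0^\infty h_\tau(y)U(0,\tau)\,d\tau\). Hence
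\begin{equation}\label{weS}
w_e=W^S+W^L,\qquad W^S(y,t):=\int_0^\infty h_\tau(y)U(0,\tau)\bigl(\phi(t)-\phi(t-\tau)\bigr)\,d\tau .
\end{equation}
Since \(-\nabla N\) is the time integral of the gradient of the heat kernel, we also have
\begin{equation}\label{UV}
U(y,\tau)=\int_0^\infty G_\si(y)\,m(\tau+\si)\,d\si,\qquad V(y,\tau)=\int_0^\infty h_\si(y)\,m(\tau+\si)\,d\si ,
\end{equation}
where \(m(T):=-\pa_ee^{T\Delta'}\psi(x')\). With \(\alpha:=\frac{n+1}2\), this function is
\begin{equation}\label{m}
m(T)=\int m_{|x'-z'|}(T)\,d\mu(z'),\qquad m_r(T):=T^{-\alpha}e^{-\frac{r^2}{4T}},\qquad
d\mu:=\frac{e\cdot(x'-z')\,\psi(z')}{2(4\pi)^{(n-1)/2}}\,dz' .
\end{equation}
Whenever \(w_e\) is considered, \((x',e)\) is an outward pair.
Then \(\mu\) is a positive measure. Hence \(m\), \(U\), \(V\) and \(L\) are positive for \(y>0\), we have \(U(0,\tau)>0\), and
\begin{equation}\label{mmono}
T^\alpha e^{d^2/4T}m(T)\quad\text{and}\quad T^\alpha m(T)\quad\text{are nondecreasing in }T .
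\end{equation}

\subsection{Integral estimates}

We start with the convolution formula.

\begin{lemma}\label{conv}
Let \(\tau,\si>0\), \(T=\tau+\si\) and \(\kappa=\sqrt2\,(\si-\tau)(\tau\si T)^{-1/2}\). Then \(h_\tau*h_\si=R_{\tau,\si}\,h_T\), where
\begin{equation}\label{R}
R_{\tau,\si}(y)=\frac1{\sqrt{2\pi}}\int_\R\Bigl(\frac yT+\kappa\xi-\frac{2\xi^2}y\Bigr)_+e^{-\xi^2/2}\,d\xi .
\end{equation}
In particular, \(R_{\tau,\si}\) is nondecreasing in \(y\). Moreover, for \(0<\gamma\leq1\),
\begin{align}
R_{\tau,\si}(y)&\leq y/T+\tau^{-\frac12}+\si^{-\frac12},\label{Rup}\\
R_{\tau,\si}(y)&\geq c_\gamma\bigl(y/T+\tau^{-\frac12}\bigr)\qquad\text{if }\si\geq2\tau\text{ and }y\geq\gamma\sqrt\tau .\label{Rlow}
\end{align}
\end{lemma}

\begin{proof}
Completing the square gives \(G_\tau(z)G_\si(y-z)=2G_T(y)\mathcal N(z)\), where \(\mathcal N\) is the normal density with mean \(\tau y/T\) and variance \(\varsigma^2=2\tau\si/T\).
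Since \(h_\tau(z)=\frac z{2\tau}G_\tau(z)\), it follows that
\[
\frac{(h_\tau*h_\si)(y)}{h_T(y)}=\frac2{\varsigma^2y}\int_\R\bigl(z(y-z)\bigr)_+\mathcal N(z)\,dz .
\]
The substitution \(z=\tau y/T+\varsigma\xi\) gives \eqref{R}.
Dropping the term \(-2\xi^2/y\) gives \(R_{\tau,\si}\leq y/T+|\kappa|/\sqrt{2\pi}\), and \eqref{Rup} follows from \(\kappa^2\leq2(\tau^{-1}+\si^{-1})\).
If \(\si\geq2\tau\), then \(\kappa\geq\frac12\tau^{-1/2}\).
If also \(y\geq\gamma\sqrt\tau\), the bracket in \eqref{R} is at least \(y/T+\frac14\xi\tau^{-1/2}\) for \(0<\xi<\gamma/8\). This gives \eqref{Rlow}.
\end{proof}

By \eqref{UV}, Lemma \ref{conv} and Tonelli's theorem,
\begin{equation}\label{Lrep}
L(y,\tau)=\int_\tau^\infty R_{\tau,T-\tau}(y)\,h_T(y)\,m(T)\,dT .
\end{equation}
The next lemma is the main tool of the paper.

\begin{lemma}\label{key}
There is \(\ep_0\in(0,\frac12)\), depending only on \(n\), with the following property.
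If \(\tau,\theta>0\) satisfy \(\theta\leq\ep_0d^2\) or \(\tau\geq(1-\ep_0)\theta\), then
\[
\pa_y\,\frac{L(y,\tau)}{h_\theta(y)}>0\qquad\text{for all }y>0 .
\]
\end{lemma}

\begin{proof}
The constants in this proof depend only on \(n\).
Since \(R_{\tau,\si}\) is nondecreasing, \eqref{Lrep} and \eqref{hid} give
\begin{equation}\label{keyineq}
\frac{2h_\theta(y)}y\,\pa_y\frac{L(y,\tau)}{h_\theta(y)}\geq\int_\tau^\infty\Bigl(\frac1\theta-\frac1T\Bigr)R_{\tau,T-\tau}(y)\,h_T(y)\,m(T)\,dT .
\end{equation}
This settles the case \(\tau\geq\theta\). Let \(\tau<\theta\). We distinguish two cases, using a constant \(\gamma\in(0,1]\) that is fixed in the first.

\smallskip\noindent
{\bf \(\bullet\) (Case 1: \(y\leq\gamma\sqrt\tau\))}\quad
We claim that
\begin{equation}\label{quasi}
V(z_1,\tau)\leq CV(z_2,\tau)\qquad\text{for }0<z_1\leq z_2\leq\sqrt\tau .
\end{equation}
Split the integral \eqref{UV} for \(V(z_1,\tau)\) at \(\si=z_2^2\).
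For \(\si\geq z_2^2\) we have \(h_\si(z_1)\leq h_\si(z_2)\), so this part is at most \(V(z_2,\tau)\).
By \eqref{hid} and \eqref{mmono}, the other part is at most
\[
\sup_{0<\si\leq z_2^2}m(\tau+\si)\leq3^\alpha\inf_{z_2^2\leq\si\leq2z_2^2}m(\tau+\si)\leq CV(z_2,\tau),
\]
because \(\int_{z_2^2}^{2z_2^2}h_\si(z_2)\,d\si\) is an absolute constant. This proves \eqref{quasi}.

Now write
\[
\frac{L(y,\tau)}{h_\tau(y)}=\int_0^y\Bigl(1-\frac zy\Bigr)e^{\frac{2yz-z^2}{4\tau}}\,V(z,\tau)\,dz .
\]
The exponential increases with \(y\), and it lies in \([1,e^{1/4}]\) when \(y\leq\sqrt\tau\).
For such \(y\), \eqref{quasi} yields
\[
y\,\pa_y\ln\frac{L(y,\tau)}{h_\tau(y)}\geq\frac{\int_0^y(z/y)\,V(z,\tau)\,dz}{e^{1/4}\int_0^yV(z,\tau)\,dz}\geq c_1>0 .
\]
On the other hand, \(y\,\pa_y\ln(h_\tau/h_\theta)\geq-y^2/(2\tau)\geq-\gamma^2/2\).
The choice \(\gamma^2=\min\{1,c_1\}\) completes this case.

\smallskip\noindent
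{\bf \(\bullet\) (Case 2: \(y\geq\gamma\sqrt\tau\))}\quad
Put \(M:=(y/\theta+\tau^{-1/2})\,h_\theta(y)\,m(3\theta)\).
The integrand in \eqref{keyineq} is nonnegative for \(T\geq\theta\).
For \(3\theta\leq T\leq4\theta\) we have \(T-\tau\geq2\tau\), \(h_T\geq h_\theta/8\) and \(m(T)\geq(\frac34)^\alpha m(3\theta)\).
By \eqref{Rlow}, this range contributes at least \(cM\).

For \(\tau<T<\theta\), we obtain from \eqref{Rup}, \eqref{hid} and \eqref{mmono} that
\[
R_{\tau,T-\tau}(y)\leq\frac{2\theta}T\Bigl(\frac\theta{T-\tau}\Bigr)^{\frac12}\Bigl(\frac y\theta+\frac1{\sqrt\tau}\Bigr),\qquad
h_T\leq\Bigl(\frac\theta T\Bigr)^{\frac32}h_\theta,\qquad
m(T)\leq\Bigl(\frac{3\theta}T\Bigr)^\alpha e^{-\frac{d^2}{6T}}m(3\theta).
\]
Hence this range contributes at least \(-CMI\), where
\[
I:=\int_\tau^\theta\Bigl(\frac\theta T\Bigr)^{\alpha+\frac72}e^{-\frac{d^2}{6T}}\frac{dT}{\sqrt{\theta(T-\tau)}}
\leq2\Bigl(1-\frac\tau\theta\Bigr)^{\frac12}\sup_{\tau<T<\theta}\Bigl(\frac\theta T\Bigr)^{\alpha+\frac72}e^{-\frac{d^2}{6T}} .
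\]
If \(\tau\geq(1-\ep_0)\theta\), then \(I\leq C\ep_0^{1/2}\).
If \(\theta\leq\ep_0d^2\), then \(I\leq C(\theta/d^2)^{\alpha+7/2}\leq C\ep_0\).
For small \(\ep_0\), the right-hand side of \eqref{keyineq} is therefore positive.
\end{proof}

The asymptotic formulas use the following expansions, proved in Appendix \ref{appA}.
Put \(U_0:=U(0,0)\), \(b:=\pa_yV(0,0)\) and
\[
F(\eta):=1-\frac1\eta\int_0^\eta e^{-u^2/4}\,du,\qquad\text{so that}\qquad 0<1-F(\eta)<\min\{1,\sqrt\pi/\eta\}.
\]

\begin{lemma}\label{expand}
We have \(U_0=b\,\ell^2\). With constants depending only on \(n\),
\begin{gather}
U(0,\tau)\leq CU_0,\qquad U(y,\tau)=U_0\Bigl(1+O\Bigl(\frac{y^2+\tau}{d^2}\Bigr)\Bigr),\label{Uexp}\\
L(y,\tau)=\frac{b\,y}{\sqrt{\pi\tau}}\Bigl(F\Bigl(\frac y{\sqrt\tau}\Bigr)+O\Bigl(\frac{y^2+\tau}{d^2}\Bigr)\Bigr),\label{Lexp}\\
L(y,\tau)\leq C\Bigl(1+\frac{y^2+\tau}{d^2}\Bigr)\frac{b\,y}{\sqrt\tau}\min\Bigl\{1,\frac y{\sqrt\tau}\Bigr\}.\label{Lup}
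\end{gather}
\end{lemma}

\begin{lemma}\label{ends}
Fix an outward pair and \(\de>0\). For \(0<t\leq2\), with constants independent of \(y\) and \(t\),
\begin{gather}
W^L(y,t)\leq Cy\int_0^t\frac{\phi(s)}{\sqrt{t-s}}\min\Bigl\{1,\frac y{\sqrt{t-s}}\Bigr\}ds\qquad(y\leq1),\label{small}\\
W^L(y,t)\geq cJ(t)\,y\,e^{-y^2/24},\qquad W^B(y,t)\leq Cy\,e^{-y^2/16}\qquad(y\geq\de).\label{large}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{small} follows from \eqref{Lup}.
For the lower bound in \eqref{large}, restrict \eqref{Lrep} to \(6\leq T\leq7\) and use \eqref{Rlow}.
For the upper bound, note that \(\tau^{-3/2}e^{-y^2/4\tau}\leq Ce^{-y^2/16}\) when \(y\geq\de\) and \(\tau\leq2\).
\end{proof}

For the normal component we compare \(P\) with the field of a point source,
\[
\Pi(y):=2\|\psi\|_{L^1}\,\pa_yN(x',y)=c_\psi\,y\,|x|^{-n},\qquad|x|^2=|x'|^2+y^2,\quad c_\psi>0 .
\]
The next lemma is proved in Appendix \ref{appB}.

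\begin{lemma}\label{Plemma}
Let \(|x'|\) be large and \(0\leq\tau\leq|x'|^2\). With constants depending only on \(n\) and \(\psi\),
\begin{gather}
P(y,0)=\Pi(y)\bigl(1+O(|x'|^{-1})\bigr),\qquad|E(y,\tau)-E(y,0)|\leq C\tau|x'|^{-2}|x|^{-n},\label{P0}\\
|\pa_y^jP(y,\tau)-\Pi^{(j)}(y)|\leq C\bigl(|x'|^{-1}+\tau|x'|^{-2}\bigr)|x|^{1-n-j},\qquad j=1,2.\label{Pj}
\end{gather}
If \((1+t)/|x'|^2\to0\) and \(t/y^2\to0\), then, uniformly in \(0<\tau\leq t\),
\begin{equation}\label{Pconv}
\sqrt{\pi\tau}\,\pa_y^j\bigl(h_\tau*E(\cdot,\tau)\bigr)(y)=\Pi^{(j+1)}(y)+o\bigl(y^{-j}|x|^{-n}\bigr),\qquad j=0,1 .
\end{equation}
\end{lemma}

We now fix \(\Lambda=\Lambda(n)\geq\ep_0^{-1}+\ep_0^{-2}\) so large that, by \eqref{Uexp},
\begin{equation}\label{Lambda}
U(0,\tau)\geq\tfrac12U_0\qquad\text{whenever }d^2\geq\Lambda\text{ and }\tau\leq3 .
\end{equation}

\section{Number and location of the zeros of the velocity for \texorpdfstring{\(t>1\)}{t>1}}\label{after}

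\subsection{Tangential components}

For \(t>1\), formula \eqref{we} becomes
\begin{equation}\label{K}
w_e=W^L-W^B=\int_{t-1}^t\phi(t-\tau)K(y,\tau)\,d\tau,\qquad K(y,\tau):=L(y,\tau)-h_\tau(y)U(0,\tau).
\end{equation}

\subsubsection{{\bf Number of zeros}}

\begin{proposition}\label{unique}
Assertions (i) and (iii) of Theorem \ref{thmafter} hold.
\end{proposition}

\begin{proof}
For \(r\geq0\) and \(\tau>0\), define \(U_r\), \(V_r\), \(L_r\) and \(K_r\) by using \(m_r\) in place of \(m\) in \eqref{UV}.
By \eqref{Lrep}, the quotient \(L_r(\cdot,\tau)/h_\tau\) is strictly increasing and tends to \(\infty\) as \(y\to\infty\).
It tends to \(0\) as \(y\to0\), since \(V_r(\cdot,\tau)\) is bounded.
Thus \(K_r(\cdot,\tau)\) is negative below one height and positive above it.
By scaling, this height equals \(\sqrt\tau\,\Theta(r/\sqrt\tau)\) for a function \(\Theta\) depending only on \(n\).
Since \(K_r(y,1)\) is continuous in \((r,y)\), the function \(\Theta\) is continuous.

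By \eqref{m} and \eqref{K}, \(w_e(\cdot,t)\) is a positive mixture of the functions \(K_{|x'-z'|}(\cdot,\tau)\), with \(z'\in\supp\psi\) and \(t-1\leq\tau\leq t\).
It is therefore negative below the minimum, and positive above the maximum, of \(\sqrt\tau\,\Theta(|x'-z'|/\sqrt\tau)\) over this compact set.
This proves (iii) and the first statement of (i).

Now let \(d^2+t>\Lambda\).
If \(t\geq\ep_0^{-1}\), then \(\tau\geq t-1\geq(1-\ep_0)t\) in \eqref{K}.
Otherwise \(d^2\geq\ep_0^{-2}\), and so \(t\leq\ep_0d^2\).
In both cases Lemma \ref{key} applies with \(\theta=t\) and gives \(\pa_y(W^L/h_t)>0\).
Since \(W^B/h_t\) is nonincreasing by \eqref{hid}, we get \(\pa_y(w_e/h_t)>0\) on \((0,\infty)\).
Hence \(w_e(\cdot,t)\) reverses once. The height is analytic by the implicit function theorem.
\end{proof}

Just after \(t=1\), uniqueness also holds close to the source if \(J(1)=\infty\).

\begin{proposition}\label{near}
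Let \(J(1)=\infty\) and fix any outward pair.
For all \(t>1\) close to \(1\), the function \(w_e(\cdot,t)\) reverses once. The height tends to \(0\) as \(t\downarrow1\).
\end{proposition}

\begin{proof}
By monotone convergence, \(J(t)\to\infty\) as \(t\downarrow1\).
For each \(\de>0\), \eqref{large} then gives \(w_e(\cdot,t)>0\) on \([\de,\infty)\) when \(t\) is close to \(1\).
Also, \(w_e(\cdot,t)\) is negative near \(y=0\) by Proposition \ref{unique}.
With \(\theta:=\ep_0d^2\), it thus suffices to find \(\de>0\) such that \(\pa_y(w_e/h_\theta)>0\) on \((0,\de]\) for \(t\) close to \(1\).

Lemma \ref{key} gives \(\pa_y(W^L/h_\theta)>0\).
By \eqref{hid}, \(-\pa_y(W^B/h_\theta)\) is a positive multiple of the left-hand side of
\[
\int_0^t\phi(t-\tau)U(0,\tau)\Bigl(\frac1\tau-\frac1\theta\Bigr)\frac{e^{-y^2/4\tau}}{\tau^{3/2}}\,d\tau
\geq c\int_0^{\theta/2}\phi(t-\tau)\frac{e^{-\de^2/4\tau}}{\tau^{5/2}}\,d\tau-C .
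\]
This inequality holds for \(y\leq\de\) and \(1<t<2\), with \(c\) and \(C\) independent of \(\de\) and \(t\).
As \(t\downarrow1\), the last integral converges to its value at \(t=1\).
That value tends to \(\infty\) as \(\de\to0\), because \(J(1)=\infty\).
Any sufficiently small \(\de\) therefore has the required property.
\end{proof}

\begin{proposition}\label{three}
Assertion (iv) of Theorem \ref{thmafter} holds.
\end{proposition}

\begin{proof}
Fix \(\psi\), an outward pair and \(y>0\).
As \(\tau\to0\), the probability densities \(\sqrt{\pi\tau}\,h_\tau\) concentrate at \(0\), so \(\sqrt{\pi\tau}\,K(y,\tau)\to V(y,0)\).
For large \(T\) we have \(m(T)\approx T^{-\alpha}\).
For large \(\tau\) this gives \(U(0,\tau)\geq c\tau^{1/2-\alpha}\) and \(L(y,\tau)\leq Cy\tau^{-\alpha}h_\tau(y)\).
Hence
\[
2\sqrt\pi\,\tau^{3/2}\,K(y,\tau)/U(0,\tau)\to-y\qquad\text{as }\tau\to\infty .
\]
By \eqref{UV}, \(V(y,0)/y\) is strictly decreasing.
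So there is \(c_0>0\) such that \(V(y,0)-c_0y\) is positive at \(y=1\) and negative at \(y=2\).
The same signs are then taken by \(c_1K(y,\tau_1)+c_2K(y,\tau_2)\), for suitable \(c_1,c_2>0\) and \(0<\tau_1<\tau_2\).
By approximation they are also taken by \(\int\chi(\tau)K(y,\tau)\,d\tau\), for a smooth \(\chi\geq0\) whose support is an interval \([\tau_-,\tau_+]\subset(0,\infty)\).

This integral is \(w_e(y,\tau_+)\) for the profile \(\chi(\tau_+-s)\), which stops at the time \(\tau_+-\tau_-<\tau_+\).
A parabolic rescaling moves the stopping time to \(1\).
By Proposition \ref{unique}, the resulting solution takes the signs \(-,+,-,+\) at increasing heights.
\end{proof}

\subsubsection{{\bf Asymptotics of the zero}}

When \(J(t)<\infty\), let \(\nu\) be the probability measure
\begin{equation}\label{nu}
d\nu(\tau):=J(t)^{-1}\phi(t-\tau)\,\tau^{-1/2}\,d\tau\qquad\text{on }(0,t).
\end{equation}
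Then \(XQ(y,t)=\int\ell^2\tau^{-1}e^{-y^2/4\tau}d\nu\). For \(t>1\), Lemma \ref{expand} gives
\begin{equation}\label{normalized}
\frac{\sqrt\pi\,w_e(y,t)}{b\,y\,J(t)}=\int\Bigl[F\Bigl(\frac y{\sqrt\tau}\Bigr)+O\Bigl(\frac{y^2+\tau}{d^2}\Bigr)\Bigr]d\nu-\int\frac{\ell^2}{2\tau}\,e^{-\frac{y^2}{4\tau}}\,\frac{U(0,\tau)}{U_0}\,d\nu .
\end{equation}

\begin{lemma}\label{balance}
Consider a sequence of outward pairs, times \(t>1\) and zeros \(Z\) of \(w_e(\cdot,t)\).
Suppose that \(d\) is bounded away from \(0\), that \(Z/d\to0\), and that \(d^{-2}\int\tau\,d\nu\to0\).
Then \(XQ(Z,t)\to2\).
If moreover \(t\to1\), then \eqref{Xsmall} holds along the sequence.
\end{lemma}

\begin{proof}
The ratio \(\ell/d\) is bounded above and below.
At \(y=Z\), the last integral in \eqref{normalized} equals \(\int F(Z/\sqrt\tau)\,d\nu+o(1)\leq1+o(1)\).
For small \(\ep>0\) and \(\tau\leq\ep d^2\), its integrand is at least \(c\,\ep^{-1}e^{-Z^2/4\tau}\), by \eqref{Uexp}.
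Also \(\nu\{\tau>\ep d^2\}\to0\). Since \(\ep\) is arbitrary,
\begin{equation}\label{prob}
\int e^{-Z^2/4\tau}\,d\nu\to0 .
\end{equation}
Thus \(Z/\sqrt\tau\to\infty\) in \(\nu\)-probability, and so \(\int F(Z/\sqrt\tau)\,d\nu\to1\).
By \eqref{Uexp} and \eqref{prob}, replacing \(U(0,\tau)/U_0\) by \(1\) changes the last integral in \eqref{normalized} by \(o(1)\).
Hence \(XQ(Z,t)\to2\).

Suppose now that \(t\to1\), \(X\to0\), and \(\phi(s)=(1-s)^a\) on \((s_1,1)\) with \(a\leq-\frac12\).
Then \(Q(Z,t)\to\infty\). Since \(Q(y,t)\leq Cy^{-3}\), we get \(Z\to0\).
Since \(\tau\geq t-1\) on \(\supp\nu\), \eqref{prob} shows that \(\zeta:=(t-1)/Z^2\to0\).
The substitution \(1-s=Z^2v\) and dominated convergence give
\[
t^{-\frac32}Q(Z,t)=Z^{2a-1}\int_0^{(1-s_1)/Z^2}\frac{v^a\,e^{-\frac1{4(v+\zeta)}}}{(v+\zeta)^{3/2}}\,dv+O(1)\sim\Gamma(\tfrac12-a)\Bigl(\frac Z2\Bigr)^{2a-1}.
\]
Together with \(XQ(Z,t)\to2\), this is \eqref{Xsmall}.
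\end{proof}

We also need the decay of \(Q\).
Let \(t\geq\frac12\), \(\eta=y/\sqrt t\) and \(0<\ep<\frac12\).
Restricting the integral to \(s<\ep\) gives \(Q(y,t)\geq e^{-\eta^2/(4-8\ep)}\int_0^\ep\phi\), and \(\int_0^\ep\phi>0\) by \eqref{data}.
If \(\eta^2\geq6\), then \(u^{-3/2}e^{-\eta^2/4u}\) increases on \((0,1]\), so \(Q(y,t)\leq\|\phi\|_{L^1}e^{-\eta^2/4}\).
Hence, uniformly in \(t\geq\frac12\),
\begin{equation}\label{Qdecay}
Q(y,t)\to0\iff\frac{y^2}t\to\infty,\qquad\text{and in that case}\quad\ln Q(y,t)\sim-\frac{y^2}{4t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmafter}]
By Propositions \ref{unique} and \ref{three}, only (ii) remains. Let \(t/d^2\to0\).
For fixed small \(\ep>0\), the right-hand side of \eqref{normalized} at \(y=\ep d\) is at least \(1-C\ep^2-o(1)>0\).
Hence \(Z/d\to0\), and Lemma \ref{balance} gives \(XQ(Z,t)\to2\).
If \(X\to\infty\), then \eqref{Xlarge} follows from \eqref{Qdecay}.
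If \(X\to0\), then \(\sqrt t\,J(t)=\ell^2/(tX)\to\infty\), which forces \(t\to1\). Lemma \ref{balance} then gives \eqref{Xsmall}.
\end{proof}

\subsection{Normal component}

The following proposition holds for every \(t>0\) with \(J(t)<\infty\), and it is used again for \(t\leq1\). Put
\[
\lambda:=\frac{\sqrt\pi\,\phi(t)}{J(t)},\qquad\rho:=\frac y{|x'|},\qquad g(\rho):=\frac{y\,\Pi'(y)}{\Pi(y)}=\frac{1-(n-1)\rho^2}{1+\rho^2}.
\]
Then \eqref{y0} reads \(\lambda y_0=g(y_0/|x'|)\).

\begin{proposition}\label{outer}
There is \(Y\geq1\), depending only on \(n\) and \(\psi\), such that the following holds for \(|x'|\geq Y(1+\sqrt t)\).
We have \(w_n(y,t)>0\) for \(y\geq2|x'|\), and \(\pa_yw_n>0\) at every zero \(y\geq Y\sqrt t\).
Moreover, zeros \(y\) satisfy \(y\sim y_0\) as \((1+t)/|x'|^2\to0\) and \(t/y^2\to0\).
\end{proposition}

\begin{proof}
Let \(u:=\sqrt\pi\,w_n/J(t)\). By \eqref{wn} and \eqref{nu},
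\[
u(y)=\lambda P(y,0)-\int\sqrt{\pi\tau}\,\bigl(h_\tau*E(\cdot,\tau)\bigr)(y)\,d\nu .
\]
It suffices to argue along sequences with \((1+t)/|x'|^2\to0\) and \(t/y^2\to0\).
Lemma \ref{Plemma} and the identity \(y^2\Pi''/\Pi=\rho g'+g^2-g\) give
\begin{align}
y\,u/\Pi&=\lambda y\,(1+o(1))-g+o(1),\label{uA}\\
y^2u'/\Pi&=\lambda y\,(g+o(1))-\rho g'-g^2+g+o(1),\label{uB}
\end{align}
where the errors are uniform in \(\phi\).
For \(\rho\geq2\) we have \(g\leq-\frac35\), so \(u>0\) by \eqref{uA}.

At a zero, \eqref{uA} gives \(\lambda y=g+o(1)\). In particular \(g\geq-o(1)\), and so \(\rho^2\leq1+o(1)\).
Since \(-\rho g'=2(1-g)/(1+\rho^2)\), \eqref{uB} becomes
\[
y^2u'/\Pi=g-\rho g'+o(1)\geq1-o(1)>0 .
\]
Finally, let \(\Phi(y):=\lambda y+1-g(y/|x'|)\).
Then \(\Phi(y_0)=1\), and \(\Phi(y)\to1\) at the zeros.
Since \(y\Phi'\geq\frac25\Phi\) on \((0,2|x'|]\), we conclude that \(|\ln(y/y_0)|\leq\frac52|\ln\Phi(y)|\to0\).
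\end{proof}

\section{Number and location of the zeros of the velocity for \texorpdfstring{\(t\leq1\)}{t<=1}}\label{before}

In this section we write \(k(\tau):=\phi(t)-\phi(t-\tau)\).
Suppose that \(\phi\) is fading and that \(t\leq1\) is close to \(1\).
Then, with \(\tau_1:=\frac12(1-s_1)\) and a constant \(c>0\) depending on \(\phi\),
\begin{equation}\label{kprop}
\begin{gathered}
k\leq0\text{ on }(0,\tau_1),\qquad k\leq\phi(t)\text{ on }(0,t),\qquad k=\phi(t)\text{ on }(t,\infty),\\
k\leq-c\text{ on an interval of length \(c\) contained in }[c,t-c].
\end{gathered}
\end{equation}
The last property holds because \(\phi\) is positive on some compact subinterval of \((0,1)\).
Consequently, if \(0\leq\omega\leq C\) on \((0,\infty)\) and \(\omega\geq\frac12\) on \((0,1)\), then
\begin{equation}\label{fneg}
\int_0^\infty h_\tau(y)\,\omega(\tau)\,k(\tau)\,d\tau\leq y\bigl(-c\,e^{-Cy^2}+C\phi(t)\bigr).
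\end{equation}

\subsection{Tangential components}

We first record a sufficient condition for the second half of Definition \ref{defsep}.

\begin{lemma}\label{criterion}
Suppose that \(w_e/y\) extends continuously to \([0,1]\times(t_*,t_*+\de_2]\) and is negative on \(y=0\).
Suppose also that, for each \(\ep\in(0,1)\), we have \(w_e(\cdot,t)>0\) on \([\ep,1]\) for all \(t>t_*\) close to \(t_*\).
Then, after decreasing \(\de_2\), there are \(\beta_1,\beta_2\) as in Definition \ref{defsep} for which condition (ii) there holds with \(f=w_e\) and \(\de=1\).
\end{lemma}

\begin{proof}
Let \(\beta_2(t)\) be the supremum of those \(y\in(0,1]\) for which \(w_e(y,s)\leq0\) for some \(s\in(t_*,t]\).
This function is nondecreasing and tends to \(0\) as \(t\downarrow t_*\). Decrease \(\de_2\) so that \(\beta_2<1\).
Let \(\beta_1(t)\) be the infimum of those \(y\in(0,1]\) for which \(w_e(y,s)\geq0\) for some \(s\in[t,t_*+\de_2]\).
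It is nondecreasing, at most \(\beta_2(t)\), and positive by compactness.
The required signs hold by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbefore}]
{\it Item (i).}\quad Here \(k\geq0\), so \eqref{weS} gives \(w_e\geq W^L>0\).

\smallskip
{\it Item (ii).}\quad
We have \(|k(\tau)|\leq C\min\{\tau,1\}\), locally uniformly in \(t\).
By \eqref{weS}, \eqref{small} and dominated convergence, \(w_e/y\) extends continuously to \([0,\infty)\times(0,1)\). Its value at \(y=0\) is
\begin{equation}\label{shear}
S(t)=\frac1{2\sqrt\pi}\int_0^\infty\tau^{-\frac32}\,U(0,\tau)\bigl(\phi(t)-\phi(t-\tau)\bigr)\,d\tau
\end{equation}
(compare the shear formulas in \cite{CK,KM}).
If \(\phi(t)=\max_{[0,t]}\phi\), then \(S(t)>0\) and (i) applies.
Otherwise, unimodality gives \(\theta\in(0,t]\) such that \(k\leq0\) on \((0,\theta)\) and \(k\geq0\) on \((\theta,\infty)\).
By \eqref{hid}, \(W^S/h_\theta\) is then nondecreasing in \(y\), and it tends to \(2\sqrt\pi\,\theta^{3/2}S(t)\) as \(y\to0\).

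If \(S(t)\geq0\), it follows that \(w_e\geq W^L>0\).
If \(S(t)<0\), then \(w_e\) is negative for small \(y\), and it is positive for large \(y\) by \eqref{large}.
If also \(d^2\geq\Lambda\), then \(\theta\leq\ep_0d^2\), and Lemma \ref{key} gives \(\pa_y(w_e/h_\theta)>0\).
Hence \(w_e(\cdot,t)\) reverses once.

\smallskip
{\it Item (iii).}\quad
By continuity \(S(t_*)=0\).
By (ii), \(w_e\) is positive at all heights at the time \(t_*\) and just before it.
Since \(w_e\) is continuous, Lemma \ref{criterion} applies, and \((x',0,t_*)\) is a separation point.

For the last statement we give a short proof, valid for all outward pairs, of the sign change found in \cite{KM}.
By log-concavity, \(1-\phi(t-\tau)/\phi(t)\) is nonincreasing in \(t\).
Between two times \(t_1<t_2\) it decreases strictly if \(t_1<\tau<t_2\).
So \(S/\phi\) is strictly decreasing, by \eqref{shear}.
It is positive at a maximum point of \(\phi\), and it tends to \(-\infty\) as \(t\uparrow1\) by monotone convergence.
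Its zero is the required time \(t_*\).

\smallskip
{\it Item (iv).}\quad
Let \(d^2\geq\Lambda\). By \eqref{Uexp} and \eqref{Lambda}, we may use \eqref{fneg} with \(\omega=U(0,\cdot)/U_0\).
Also \(W^L=o(y)\) as \(y\to0\), by \eqref{small}.
Hence \(w_e<0\) for small \(y\) when \(t\) is close to \(1\), while \(w_e>0\) for large \(y\) by \eqref{large}.

Put \(v=y^2/4\). By \eqref{hid},
\[
\pa_v\frac{W^S}{h_t}=\int_0^\infty\Bigl(\frac t\tau\Bigr)^{\frac32}\Bigl(\frac1t-\frac1\tau\Bigr)e^{v(\frac1t-\frac1\tau)}\,U(0,\tau)\,k(\tau)\,d\tau .
\]
By \eqref{kprop}, the integrand is nonnegative outside \((\tau_1,t)\) and at least \(-CU_0\phi(t)\) inside.
We keep the contributions of the interval where \(k\leq-c\) and of \(2<\tau<3\). This gives
\[
\pa_v\frac{W^S}{h_t}\geq U_0\bigl(c\,e^{-Cv}+c\,\phi(t)\,e^{v/2}-C\phi(t)\bigr),
\]
with constants depending only on \(n\) and \(\phi\).
Choose \(v_0\) with \(c\,e^{v_0/2}\geq C\).
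The right-hand side is positive for \(v\geq v_0\), and it is positive for \(v\leq v_0\) once \(\phi(t)\) is small.
Together with Lemma \ref{key}, this gives \(\pa_y(w_e/h_t)>0\). So \(w_e(\cdot,t)\) reverses once.

Now let \(t\uparrow1\) and \(d\to\infty\), so that \(\ep:=\phi(t)+\ell^{-2}\to0\).
Fix \(\beta>0\) and take \(y=2(\beta\ln\frac1\ep)^{1/2}\). Then \(y\to\infty\) and \(y/d\to0\).
Since \(J(t)\to J(1)\in(0,\infty)\), Lemma \ref{expand} and \eqref{Qdecay} give
\[
\frac{\phi(t)U(y,0)+W^L}{U_0}\sim\phi(t)+\frac{y\,J(1)}{\sqrt\pi\,\ell^2}=\ep^{1+o(1)},\qquad
\frac{W^B}{U_0}\sim\frac{y\,Q(y,t)}{2\sqrt\pi}=\ep^{\beta+o(1)} .
\]
By \eqref{we}, \(w_e(y,t)\) is eventually negative if \(\beta<1\) and eventually positive if \(\beta>1\).
This proves the formula for \(Z\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsep}]
{\it Item (i).}\quad
Proposition \ref{near} gives the single reversal and \(Z\to0\).
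As \(t\downarrow1\), we have \(X\to0\) and \(\int\tau\,d\nu\leq\sqrt t\,\|\phi\|_{L^1}/J(t)\to0\).
Lemma \ref{balance} therefore gives \(XQ(Z,t)\to2\), and \eqref{Xsmall} for the power profiles.
For these profiles,
\[
J(t)\sim\frac{\Gamma(a+1)\,\Gamma(-a-\frac12)}{\sqrt\pi}\,(t-1)^{a+\frac12}\quad\text{if }a<-\tfrac12,\qquad J(t)\sim|\ln(t-1)|\quad\text{if }a=-\tfrac12 .
\]
Since \(\Gamma(\frac12-a)=|a+\frac12|\,\Gamma(-a-\frac12)\) for \(a<-\frac12\), we obtain \eqref{rate}.

\smallskip
{\it Item (ii).}\quad
Let \(y\leq1\) and \(1<t<2\). By \eqref{small} and the positivity of \(U(0,\cdot)\) on \([0,2]\),
\[
\frac{W^L}y\leq C\int_0^1\frac{\phi(s)}{\sqrt{1-s}}\min\Bigl\{1,\frac y{\sqrt{1-s}}\Bigr\}ds,\qquad
\frac{W^B}y\geq c\int_0^1\phi(s)\,e^{-\frac1{4(1-s)}}\,ds>0 .
\]
Neither bound depends on \(t\). Since \(J(1)<\infty\), the first tends to \(0\) with \(y\), and (ii) follows.

\smallskip
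{\it Item (iii).}\quad
Let \(J(1)=\infty\). Then \(\phi\) is unbounded, so it increases to \(\infty\) near \(1\).
Thus \(\phi(t)=\max_{[0,t]}\phi\) for \(t<1\) close to \(1\), and Theorem \ref{thmbefore}(i) gives condition (i) of Definition \ref{defsep}.
For \(t>1\), the function \(w_e/y\) is continuous up to \(y=0\) and negative there, by \eqref{K} and \eqref{Lup}.
Item (i) and Lemma \ref{criterion} now give condition (ii).

Conversely, for either choice of sign, Definition \ref{defsep} requires \(w_e\) to be positive at arbitrarily small heights at times in \((1,2)\).
By item (ii), this is impossible if \(J(1)<\infty\).
\end{proof}

\subsection{Normal component}

Let \(t\leq1\), let \(|x'|\) be large, and let \(y\leq|x'|/(2\sqrt{n-1})\).
By \eqref{Pj}, \(E(\cdot,0)\approx|x'|^{-n}\) on \([0,y]\).
As in \cite{CKM}, we subtract \(\phi(t)\) from the profile in order to see the cancellation near the wall.
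Since \(P(y,0)=\int_0^yE(y-z,0)\,dz\) and \(\int_0^\infty h_\tau\,d\tau=1\), formulas \eqref{wn} and \eqref{P0} give
\begin{equation}\label{wninner}
w_n(y,t)=\int_0^yE(y-z,0)\Bigl[\int_0^\infty h_\tau(z)\,k(\tau)\,d\tau+O\Bigl(\frac{J(t)\min\{1,z\}}{|x'|^2}\Bigr)\Bigr]dz .
\end{equation}
Here we used that \(\tau h_\tau(z)\leq C\tau^{-1/2}\min\{1,z\}\) for \(\tau\leq1\).

\begin{proof}[Proof of Theorem \ref{thmnormal}]
{\it Items (i) and (ii).}\quad
We claim that, for every fixed \(Y'\geq1\),
\begin{equation}\label{claim}
w_n(y,t)<0\qquad\text{for }0<y\leq Y'\sqrt t ,
\end{equation}
provided that \(c_*\) is large and \(t_0\) is close to \(1\), depending on \(Y'\).
In case (i), \eqref{Pj} gives \(E(z,\tau)>0\) for \(z\leq Y'\sqrt t\) and \(\tau\leq t\). Since \(\phi(t)=0\), the claim follows from \eqref{wn}.
In case (ii), \(J(t)\) is bounded. By \eqref{fneg} with \(\omega=1\), the bracket in \eqref{wninner} is at most
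\[
z\bigl(-c\,e^{-CY'^2}+C\phi(t)+C|x'|^{-2}\bigr)<0 ,
\]
and the claim follows again.

Take \(Y'=Y\), the constant of Proposition \ref{outer}.
Then \(w_n(\cdot,t)\) is negative for small \(y\), positive for large \(y\), and has a positive derivative at each of its zeros.
Hence it reverses once. For \(t>1\), the height is analytic by the implicit function theorem.

Since \(Y'\) in \eqref{claim} is arbitrary, \(t/Z_n^2\to0\) in the stated limits. Proposition \ref{outer} then gives \(Z_n\sim y_0\).
For \(t>1\) we have \(\lambda=0\), so \(y_0=|x'|/\sqrt{n-1}\).
In case (ii) we have \(\lambda y_0+(y_0/|x'|)^2\approx1\) and \(J(t)\approx1\), so \(y_0\approx\min\{|x'|,1/\phi(t)\}\).

\smallskip
{\it Item (iii).}\quad
We adapt the argument given in \cite{CKM} for \(-1<a<0\).
Here \(k\geq0\), \(k=\phi(t)\) on \((1,\infty)\), and \(J(t)\leq2\phi(t)\).
Since \(\int_1^\infty h_\tau(z)\,d\tau\geq c\min\{1,z\}\), the bracket in \eqref{wninner} is positive for large \(|x'|\).
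This covers \(y\leq|x'|/(2\sqrt{n-1})\).
For larger \(y\) we have \(\lambda y\geq c|x'|\) and \(g\leq1\), so \eqref{uA} gives \(w_n>0\).
\end{proof}

\appendix
\section{Proofs of auxiliary lemmas}

\subsection{Proof of Lemma \ref{expand}}\label{appA}
First replace \(m\) by \(m_r\) with \(r>0\). A direct integration in \eqref{UV} gives
\[
U(y,0)=c_n(r^2+y^2)^{-\frac n2},\qquad U_0=c_nr^{-n},\qquad b=n\,c_nr^{-n-2}.
\]
For \(j=0,1,2\) we have \(|m_r^{(j)}(T)|\leq C(r^2+T)^{-\alpha-j}\), and therefore \(|\pa_\tau^jU(y,\tau)|\leq Cr^{-n-2j}\).
This gives \eqref{Uexp} with \(r\) in place of \(d\).
Since \(\pa_yV=\pa_\tau U\), it also gives \(|\pa_yV(z,\tau)-b|\leq Cb\,(z^2+\tau)/r^2\).
Moreover, \(V(0,\tau)=m_r(\tau)\leq Cb\,\tau^{3/2}/r^2\).

We now integrate these relations against \(\mu\) and use \(r\geq d\). We obtain \(U_0=b\ell^2\), \eqref{Uexp} and
\[
|V(z,\tau)-bz|\leq Cb\,(z+\sqrt\tau)^3/d^2 .
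\]
Both \eqref{Lexp} and \eqref{Lup} follow by convolution with \(h_\tau\), because \eqref{hid} gives
\[
\int_0^yh_\tau(z)(y-z)\,dz=\frac y{\sqrt{\pi\tau}}\,F\Bigl(\frac y{\sqrt\tau}\Bigr),\qquad
(y+\sqrt\tau)\int_0^yh_\tau\leq\frac{2y}{\sqrt\tau}\min\Bigl\{1,\frac y{\sqrt\tau}\Bigr\}.
\]
\qed

\subsection{Proof of Lemma \ref{Plemma}}\label{appB}
The first relation in \eqref{P0} is immediate from the form of the Poisson kernel.
Let \(q(T):=e^{T\Delta'}\psi(x')\). By \eqref{hid}, \(P(y,\tau)=\int_0^\infty h_\si(y)\,q(\tau+\si)\,d\si\).
Since \(\pa_yh_\si=-\pa_\si G_\si\), an integration by parts gives
\begin{equation}\label{Eq}
E(y,\tau)=\int_0^\infty G_\si(y)\,q'(\tau+\si)\,d\si,\qquad\pa_yE(y,\tau)=-\int_0^\infty h_\si(y)\,q'(\tau+\si)\,d\si .
\end{equation}
The same formulas give \(\Pi'\) and \(\Pi''\) if \(q(\tau+\si)\) is replaced by
\[
q_0(\si):=\|\psi\|_{L^1}(4\pi\si)^{-\frac{n-1}2}e^{-|x'|^2/4\si}.
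\]
The standard bounds for derivatives of the heat kernel yield
\[
|q'(\si)-q_0'(\si)|\leq\frac C{|x'|}\,(|x'|^2+\si)^{-\alpha},\qquad
|q'(\tau+\si)-q'(\si)|\leq\frac{C\tau}{|x'|^2}\,(|x'|^2+\si)^{-\alpha}.
\]
The integrals of \((|x'|^2+\si)^{-\alpha}\) against \(G_\si(y)\,d\si\) and \(h_\si(y)\,d\si\) are at most \(C|x|^{-n}\) and \(C|x|^{-n-1}\), respectively.
This proves \eqref{P0} and \eqref{Pj}.

For \eqref{Pconv}, note that \(\tilde h:=\sqrt{\pi\tau}\,h_\tau\) is a probability density on \((0,\infty)\).
Its mean is \(\sqrt{\pi\tau}=o(|x|)\), and its mass on \((y/2,\infty)\) is at most \(e^{-y^2/16t}\).
Let \(j=1,2\). For \(z\leq y/2\), \eqref{Pj} gives
\[
\pa_y^jP(y-z,\tau)=\Pi^{(j)}(y)+O\bigl(z|x|^{-n-j}\bigr)+o\bigl(|x|^{1-n-j}\bigr).
\]
For \(y/2\leq z\leq y\), the left-hand side is bounded in absolute value by
\[
C|x'|^{1-n-j}\leq C\bigl(1+y/\sqrt t\bigr)^{n+1}|x|^{1-n-j}.
\]
Hence \(\bigl(\tilde h*\pa_y^jP(\cdot,\tau)\bigr)(y)=\Pi^{(j)}(y)+o(|x|^{1-n-j})\).
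Finally, \(\pa_y(\tilde h*E)=\tilde h*\pa_yE+\tilde h(y)E(0,\tau)\), and
\[
y\,\tilde h(y)\,|E(0,\tau)|\leq Ce^{-y^2/8t}\,|x'|^{-n}=o(|x|^{-n}).
\]
This proves \eqref{Pconv}. \qed

\end{document}
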